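# Reeb Components and the Long-Time Behavior of the Leafwise Ricci Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a smooth co-oriented foliation of a closed oriented three-manifold, with no spherical leaf, we show that the Ricci flow along the leaves exists for all time and that its curvature detects the Reeb components. Outside the Reeb components the curvature is $O(1/t)$. Inside a Reeb component every leaf converges, modulo diffeomorphisms, to a cigar soliton whose circumference is determined by the boundary torus. No assumption is made on the initial curvature or on the conformal types of the leaves.

&nbsp;

Let $X$ be a compact lamination by oriented surfaces, none of which is a sphere. A tensor along the leaves is *leafwise smooth* if all its derivatives along the leaves are continuous on $X$. The leafwise Ricci flow of a leafwise smooth metric $g_0$ is

$$\frac{\partial}{\partial t}g=-Rg,\qquad g(0)=g_0, \tag{*0}$$

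where $R$ is the scalar curvature of the leaves. The universal cover $S$ of a leaf has a uniformizing coordinate $z:S\to\Omega$, where $\Omega$ is $\mathbb C$ or the unit disc. If $g=u\,|dz|^2$, then (\*0) is the logarithmic diffusion equation

$$\frac{\partial}{\partial t}u=\Delta_0\log u, \tag{*1}$$

with $\Delta_0$ the Euclidean Laplacian. We use the following terms.

(a) The *cigar of circumference* $c$ is the metric $|d\zeta|^2/(1+H|\zeta|^2/4)$ on $\mathbb C$, where $H=16\pi^2/c^2$. Its scalar curvature at the origin is $H$.

(b) A *Reeb component* of a foliated three-manifold is a solid torus $V$ carrying the Reeb foliation. Its boundary is a leaf, and its interior leaves are planes spiraling to the boundary. Its *circumference* $c(V)$ is the length of a closed geodesic in the meridian class, for the flat metric on $\partial V$ with the same conformal class and area as $g_0$.

(c) The surface $S$ satisfies a *quadratic isoperimetric inequality* with constant $A$ if every smooth closed disc $D\subset S$ has area $|D|\le A|\partial D|^2$ with respect to $g_0$.

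On a closed surface the Ricci flow produces a metric of constant curvature; the cases of positive genus are in [Ha]. For laminations, Candel [Can] constructed a continuous metric of constant curvature when all leaves are hyperbolic. Muñiz and Verjovsky [MV] reproved this by means of (\*0). When all leaves are parabolic a flat metric need not exist [Gh], and a foliation can have leaves of both types. On a single plane, Wu [Wu] obtained cigars as subsequential limits under positive curvature, and Hsu [Hs] proved convergence under conditions on the conformal factor at infinity. On general complete surfaces, bounded curvature need not even persist [GT]. As far as we know, the long-time behavior of (\*0) has been determined only for laminations with hyperbolic leaves.

**Question.** *How does the leafwise Ricci flow behave on an arbitrary foliated three-manifold? When does its curvature decay, and where do solitons form?*

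**Main Theorem (foliated three-manifolds).** *Let $\mathcal F$ be a $C^\infty$ co-oriented codimension-one foliation of a closed connected oriented three-manifold $M$, with no spherical leaf. For every leafwise smooth $g_0$, the flow (\*0) has a unique solution for all $t\ge0$, and the following hold.*

1. *Outside the interiors of the Reeb components, $|R|\le C/t$.*
2. *Let $o$ be an interior point of a Reeb component $V$, and let $L$ be its leaf. There are diffeomorphisms $\phi_t:\mathbb C\to L$ with $\phi_t(0)=o$ such that, as $t\to\infty$, $\phi_t^*g(t)$ converges smoothly on compact sets to the cigar of circumference $c(V)$.*
3. *There are finitely many Reeb components. If there is at least one, then*
$$\lim_{t\to\infty}\max_M R(\cdot,t)=\max_V\frac{16\pi^2}{c(V)^2}.$$

*In particular, $\mathcal F$ has no Reeb component if and only if $\max_M|R|\to0$, and in that case $\max_M|R|=O(1/t)$.*

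The theorem is assembled from five lemmas. The first three hold on every $X$ as above.

**Lemma 1 (Long time existence).** *The flow (\*0) has a unique leafwise smooth solution for all $t\geq 0$. There is a constant $C_0$ such that, on the universal cover of every leaf,*
$$R\ge-1/t,\qquad |R|+|\nabla\log u|^2\le C_0 .$$

**Lemma 2 (Curvature decay).** *If $S$ satisfies a quadratic isoperimetric inequality with constant $A$, then $|R|\le C/t$ on $S$, where $C$ depends only on $A$.*

Let $\mathcal Q$ be the vector space of continuous leafwise 2-forms $\eta$ on $X$ for which there is a constant $C$ with

$$\Big|\int_D\eta\Big|\le C\big(|\partial D|+|\partial D|^2\big) \tag{*2}$$

for every smooth closed disc $D$ in the universal cover of every leaf. This space does not depend on the metric. For an invariant transverse measure $\nu$, we write $\nu(\eta)$ for the integral of $\eta$ along the plaques and then against $\nu$.

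**Lemma 3 (Duality).** *The space $\mathcal Q$ contains the curvature form $R\,dA$ of every leafwise smooth metric, and every product $\alpha\wedge\beta$ of leafwise smooth closed 1-forms. Either the universal covers of the leaves satisfy a quadratic isoperimetric inequality with a common constant, or some nonzero invariant transverse measure vanishes on $\mathcal Q$.*

**Lemma 4 (Isoperimetric inequality).** *The foliation $\mathcal F$ has finitely many Reeb components. The universal covers of the leaves not interior to them satisfy a quadratic isoperimetric inequality with a common constant.*

**Lemma 5 (Formation of the cigar).** *Statement 2 of the Main Theorem holds, and $\max_VR(\cdot,t)\to16\pi^2/c(V)^2$ for every Reeb component $V$.*

**Example.** Take the Reeb foliation of $S^3$. Suppose that its torus leaf is a flat rectangular torus whose sides, of lengths $a\le b$, are the two meridians. This leaf does not move. However $g_0$ is chosen on the other leaves, they converge to the cigar of circumference $a$ on one side of the torus and to that of circumference $b$ on the other, and $\max R\to16\pi^2/a^2$.

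On the other hand, on a leaf where $g_0$ has $R=-1$, the solution is $(1+t)g_0$. So the rate $1/t$ in statement 1 cannot be improved.

Lemmas 1–3 give at once the following statement in arbitrary codimension.

**Main Theorem\* (laminations).** *On every $X$ as above, the flow (\*0) exists for all time with uniformly bounded curvature. If $t\max_X|R|$ is unbounded, then $X$ carries a nonzero invariant transverse measure $\nu$ such that $\nu(R\,dA)=0$ and $\nu(\alpha\wedge\beta)=0$ for all leafwise smooth closed 1-forms $\alpha,\beta$.*

Note that the proof of Lemma 4 uses transverse smoothness, through a theorem of Sacksteder. We do not claim the Main Theorem for foliations that are only continuous transversally.

In the proofs, $\nabla$ and $\Delta$ refer to $g(t)$, and $\Box=\partial_t-\Delta$. We use the following standard maximum principle on a complete Ricci flow with bounded curvature [C+, Ch. 12]. Suppose that a continuous function $Z$ is initially nonpositive, is bounded above by a linear function of distance, and satisfies $\Box Z\le CZ$ wherever $Z>0$. Then $Z\le0$.

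&nbsp;

**Proof of Lemma 1.** Every point of $X$ is the center of a holomorphic coordinate disc $\{|w|<1\}$, embedded in a plaque, in which $g_0=e^\phi|dw|^2$ with uniform bounds on $\phi$ and its derivatives. To obtain these discs, solve $\Delta\phi=-R$ on the plaques of a finite atlas, and use the developing maps of the flat metrics $e^{-\phi}g_0$.

Such a disc lifts injectively to $S$, so $z$ is a univalent function of $w$. The estimates of Bieberbach and Koebe [Ah] give

$$|z''(0)|\le4|z'(0)|,\qquad\text{and}\qquad |z'(0)|\le4|z(0)|\ \text{ if $z$ omits }0. \tag{*3}$$

Put $f=\log u$. At $t=0$ we have $f=\phi-2\log|z'|$. Hence $|\nabla f|\le C$ at $t=0$, uniformly over all leaves.

By [Sh] and [CZ], there is a unique complete flow of bounded curvature on $S$ for a short time. It continues as long as the curvature stays bounded, and the derivatives of curvature are then bounded too [C+, Ch. 14]. In particular $\nabla f$ is bounded on each compact interval of existence. As in [Wu], we use Hamilton's quantity

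$$h=R+|\nabla f|^2=\Delta_0(1/u). \tag{*4}$$

We have $R=-\Delta f$, $\Box f=0$, $\Box R=R^2$ and $\Box|\nabla f|^2=-2|\nabla^2f|^2$. Therefore

$$\Box h=(\Delta f)^2-2|\nabla^2f|^2\le0 . \tag{*5}$$

The maximum principle gives $h\le\sup h(\cdot,0)$. It also gives $R\ge-1/(t+t_0)$, where $t_0>0$ is chosen with $R(\cdot,0)\ge-1/t_0$. This proves the stated bounds and existence for all time. By uniqueness, the flow descends to the leaves.

It remains to check transverse continuity. Let $x_j\to x$ in $X$, and let $S$ be the universal cover of the leaf of $x$. Discs carry no holonomy. So there are immersions $\iota_j$ of larger and larger discs of $S$ into the leaves of the $x_j$, converging smoothly to the covering map and sending the base point to $x_j$. On finite time intervals, the flows $\iota_j^*g(t)$ are uniformly equivalent to $\iota_j^*g_0$ and have uniformly bounded derivatives of all orders. Each subsequential limit is a complete flow of bounded curvature starting from $g_0$, hence equals $g(t)$. ∎

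&nbsp;

**Proof of Lemma 2.** Curvature bounds from isoperimetric inequalities were obtained by Bryan [Br] for closed surfaces and their universal covers. We argue instead with a potential, a method used for upper bounds in [TY]. The constants $C$ below depend only on $A$.

*Step 1: the scale function.* Identify $S$ with $\Omega$, and put $u_0=u(\cdot,0)$. Let $d(x)\le\infty$ be the Euclidean distance from $x$ to $\partial\Omega$. For $\rho<d(x)$, let $a(x,\rho)=\int_{B_\rho(x)}u_0$, where $B_\rho(x)$ is the Euclidean disc. The isoperimetric and Cauchy–Schwarz inequalities give $a\le2\pi A\rho\,\partial_\rho a$. With $\delta=1/(2\pi A)$, it follows that

$$a(x,\rho')\le(\rho'/\rho)^\delta a(x,\rho)\qquad(\rho'\le\rho<d(x)). \tag{*6}$$

Define

$$r(x,t)=\sup\{\rho<d(x):a(x,\rho)\le4\pi t\}.$$

This is positive and finite. By inclusion of discs it is 1-Lipschitz in $x$, and (\*6) gives

$$r(x,t)\le r(x,2t)\le2^{1/\delta}r(x,t). \tag{*7}$$

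Put $W(x,t)=\int_0^t\log u(x,\tau)\,d\tau$, so that $\Delta_0W=u-u_0$. Fix $(x,t)$ and write $r=r(x,t)$. We claim that

$$\big|W(x,t)-t\log(t/r^2)\big|\le Ct. \tag{*8}$$

*Step 2: the upper bound.* Let $\rho<r$. Solve $\Delta_0\Phi=u_0$ on $B_\rho(x)$ with zero boundary values. Then $\Phi\le0$, and by (\*6)

$$-\Phi(x)=\int_0^\rho\frac{a(x,\rho')}{2\pi\rho'}\,d\rho'\le\frac{2t}\delta .$$

The function $\varphi=W+\Phi$ solves $\partial_\tau\varphi=\log\Delta_0\varphi$. So does

$$\bar\varphi=\tau\log(\tau b)-\tau,\qquad b=\frac{8\rho^2}{(\rho^2-|z-x|^2)^2},$$

because $\Delta_0\log b=b$.

As $\tau\to0$ we have $\varphi-\bar\varphi\le o(1)$ uniformly, and for $\tau>0$ the function $\bar\varphi$ tends to $+\infty$ at $\partial B_\rho(x)$. For $\varepsilon>0$, the equation excludes a positive maximum of $\varphi-\bar\varphi-\varepsilon\tau$. Hence $\varphi\le\bar\varphi$, and

$$W(x,t)\le t\log(8t/\rho^2)+2t/\delta .$$

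Now let $\rho\to r$.

*Step 3: the lower bound.* Suppose that $U$ is a bounded, positive, smooth function on $\Omega$ with

$$\Delta_0\log U\ge U-u_0/t . \tag{*9}$$

For $0\le\tau\le t$ put $Z=\tau\log(\tau U)-\tau-W$. Then $\partial_\tau Z=\log(\tau U/u)$ and $\Delta_0Z\ge\tau U-u$. Hence

$$\Delta Z\ge e^{\partial_\tau Z}-1\ge\partial_\tau Z .$$

By Lemma 1, $Z$ is bounded above by a linear function of distance. The maximum principle gives

$$W(x,t)\ge t\log(tU(x))-t.$$

So it suffices to find such a $U$ with $U(x)\ge1/(Cr^2)$. Put $m=2^{1+1/\delta}$.

If $mr\ge d(x)$, then $\Omega$ is the unit disc. Take $U=8\rho^2/(\rho^2-|z|^2)^2$ with $\rho>1$. As $\rho\to1$, we have $U(x)\to8/(1-|x|^2)^2\ge2/(mr)^2$.

If $mr<d(x)$, translate and dilate so that $x=0$ and $r=1$. By (\*6), each of the sets $B_1$ and $B_m\setminus\overline B_2$ has $g_0$-area at least $4\pi t$. Choose smooth probability densities $\sigma_1,\sigma_2$, compactly supported in these two sets respectively, with $3\pi t\,\sigma_i\le u_0$. For $y=(y_1,y_2)$ with $y_i\in\operatorname{supp}\sigma_i$, we use a negatively curved metric of the kind introduced by Robinson [Ro]:

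$$U_y(z)=\varepsilon\prod_{i=1}^2\frac{1+|z-y_i|^{1/3}}{|z-y_i|^{3/2}} .$$

As distributions,

$$\Delta_0\log U_y=\sum_{i=1}^2\frac{|z-y_i|^{-5/3}}{9\,(1+|z-y_i|^{1/3})^2}-3\pi(\delta_{y_1}+\delta_{y_2}).$$

Near $y_i$, the sum has order $|z-y_i|^{-5/3}$ while $U_y$ has order $|z-y_i|^{-3/2}$. At infinity both have order $|z|^{-7/3}$. Since $1\le|y_1-y_2|\le m+1$, we can fix $\varepsilon=\varepsilon(m)>0$ so that the sum is at least $U_y$ everywhere.

Define

$$\log U=\iint\log U_y\;\sigma_1(y_1)\,\sigma_2(y_2)\,dy_1\,dy_2 .$$

Then $U$ is smooth, positive and bounded, and $U(0)\ge\varepsilon m^{-3/2}$. Jensen's inequality gives

$$\Delta_0\log U\ge U-3\pi(\sigma_1+\sigma_2)\geq U-u_0/t.$$

This is (\*9), and (\*8) is proved.

*Step 4: the curvature.* Since $R\ge-1/t$, the quotient $u/t$ is nonincreasing in $t$. Therefore

$$t\log u(x,t)-t\le W(x,t),\qquad W(x,2t)-W(x,t)\le t\log\big(2u(x,t)\big).$$

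Together with (\*7) and (\*8), this yields

$$C^{-1}\le u(x,t)\,r(x,t)^2/t\le C$$

at all points and positive times. By (\*7) and the Lipschitz property of $r$, the function

$$\hat u(\zeta,\tau)=r^2u(x+r\zeta,t\tau)/t$$

lies between two positive constants on $B_{1/2}\times[1/2,1]$. It solves (\*1), which is thus uniformly parabolic there. The De Giorgi–Nash and Schauder estimates bound its second derivatives at $(0,1)$. Hence $t|R(x,t)|\le C$. ∎

&nbsp;

**Proof of Lemma 3.** By Stokes' theorem, $\mathcal Q$ contains $d\theta$ for every leafwise smooth 1-form $\theta$. For any leafwise smooth metric,

$$\int_DR\,dA=-\int_{\partial D}\partial_n\log u,$$

and $\nabla\log u$ is bounded by Lemma 1. So $R\,dA\in\mathcal Q$.

If $\alpha$ and $\beta$ are closed, write $\alpha=dF$ on $S$, with $F=0$ at some point of $\partial D$. Then $|F|\le C|\partial D|$ on $\partial D$. Since $\int_D\alpha\wedge\beta=\int_{\partial D}F\beta$, we get $\alpha\wedge\beta\in\mathcal Q$.

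Suppose that $\mathcal Q$ contains an everywhere positive form. Then $|D|\le C(|\partial D|+|\partial D|^2)$ for all discs $D$. If $\partial D$ is short, it lies in a lifted plaque. Since $S$ is a plane, $D$ then lies in the same plaque, and the Euclidean isoperimetric inequality applies. This gives the first alternative.

Otherwise we use Sullivan's duality argument [Su]. The subspace $\mathcal Q$ misses the open convex cone of positive forms. By the Hahn–Banach theorem, some nonzero positive functional vanishes on $\mathcal Q$, and in particular on exact forms. A positive functional vanishing on exact forms is integration against an invariant transverse measure ([Su]; see [Can] for laminations). ∎

&nbsp;

**Proof of Lemma 4.** For taut foliations, discs in leaves can be compared with spanning discs in the ambient manifold (see [Cal]). The argument below does not need tautness.

*Step 1: removing the Reeb components.* Fix a smooth vector field transverse to $\mathcal F$. Along the boundary of a Reeb component $V$, it points everywhere inward or everywhere outward. So $V$ contains a flow box of definite volume. Distinct Reeb components have disjoint interiors, and hence there are finitely many.

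Let $X$ be the complement of their interiors. If $X$ is a single torus leaf, the conclusion is clear. Otherwise $X$ is a compact connected three-manifold, with possibly empty boundary consisting of torus leaves, and it contains no Reeb component.

By Novikov's theorem [No], every leaf of $X$ is $\pi_1$-injective in $X$, and no closed transversal is null-homotopic. (If $\partial X\neq\emptyset$, apply the version for topological foliations [So] to the double of $X$.) Thus the lifts of the leaves to the universal cover $\widetilde X$ are their universal covers, and each lift meets a transverse arc at most once.

Suppose that the lemma fails. By Lemma 3, a nonzero invariant transverse measure $\nu$ on $X$ vanishes on $\mathcal Q$. We regard $\nu$ also as an invariant measure for $\mathcal F$.

*Step 2: the support of $\nu$ contains no torus leaf.* Let $T=\mathbb R^2/\mathbb Z^2$ be a torus leaf in $X$. Choose a collar $N=T\times I$ in $X$ with transverse intervals. Here $I$ is $[-1,1]$ or $[0,1]$, and $T$ is at height $0$. Let $Y_1,Y_2$ be the vector fields on $N$, tangent to the leaves, that project to the coordinate fields of $T$. Let $N'$ be a collar so thin that orbits of $Y_1$ and $Y_2$ starting in $N'$ stay in $N$ for times in $[-1,1]$.

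For each $p\in N'$ and each $i$, at least one half-orbit of $Y_i$ through $p$ stays in $N$ forever. Indeed, the time-one map of $Y_i$ acts on the interval through $p$ as an increasing map fixing height $0$. So either this map or its inverse sends the segment between $T$ and $p$ into itself.

The components of the preimage of $N$ in $\widetilde X$ are disjoint closed sets $N_j\cong\mathbb R^2\times I$. Let $N_j'\subset N_j$ lie over $N'$, and let $\pi_j:N_j\to\mathbb R^2$ be the projection. On the intersection of a lifted leaf $S$ with $N_j$, the map $\pi_j$ is injective by Step 1. Its differential along $S$ is bounded and has bounded inverse.

Let $D\subset S$ be a disc, let $\ell_j$ be the length of $\partial D\cap N_j$, and let $p\in D\cap N_j'$. A half-orbit of $Y_1$ through $p$ stays in $S\cap N_j$ and projects onto a horizontal half-line. It must leave the compact set $D$, so it meets $\partial D\cap N_j$. The same holds for $Y_2$, with a vertical half-line.

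It follows that $\pi_j(D\cap N_j')$ lies in the product of the two coordinate projections of $\pi_j(\partial D\cap N_j)$. Each of these has measure at most $C\ell_j$. As in the Loomis–Whitney inequality, we conclude that

$$\sum_j|D\cap N'_j|\le C\sum_j\ell_j^2\le C|\partial D|^2 .$$

Thus every continuous 2-form supported in $N'$ belongs to $\mathcal Q$, and $\nu$ vanishes near $T$.

*Step 3: every leaf is dense.* We recall the standard description of the support of $\nu$. The closure of a leaf in the support contains a minimal set, which is either exceptional, a compact leaf, or all of $M$.

An exceptional minimal set contains a leaf with a contracting element of holonomy [Sa]. Invariance would force $\nu$ to have an atom on that leaf. This is impossible, because a noncompact leaf meets some compact transversal infinitely often.

Next, consider a short transversal to a compact leaf $F$, with $F$ at height $0$. If a generator $\gamma$ of the holonomy of $F$ moves a point $y$, then invariance gives measure zero to the interval between $\gamma^{-1}(y)$ and $\gamma(y)$. So the points of the support near $0$ are fixed by all generators. Hence, near $F$, the support is a product family of compact leaves.

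Consequently, either every leaf of $\mathcal F$ is dense, or $\nu$ is a superposition of compact leaves. In the second case these leaves have genus at least two, by Step 2. The Gauss–Bonnet theorem then gives $\nu(R\,dA)<0$, although $R\,dA\in\mathcal Q$. So every leaf is dense. Then $X=M$, and $\nu$ has full support and no atoms.

*Step 4: the contradiction.* Following [Sa], choose a foliated atlas whose transition maps have the form $(x,y)\mapsto(x'(x),y'(y))$, and replace $y$ by $\nu$-length. This changes the smooth structure of $M$, but not that of the leaves. In the new structure, $\mathcal F$ is the kernel of a smooth nonsingular closed 1-form $\omega$, and

$$\nu(\eta)=\int_M\eta\wedge\omega .$$

Since the leaves are dense, the periods of $\omega$ are not discrete, so $b_1(M)\ge2$. Let $e$ be the real Euler class of $\ker\omega$. Since $\nu$ vanishes on curvature forms, $\int_Me\wedge\omega=0$.

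A closed form $\omega'$ near $\omega$ with rational periods defines a fibration over the circle with connected fiber $\Sigma$ [Ti]. Moreover, $\int_Me\wedge\omega'$ is a positive multiple of $\chi(\Sigma)$. We have $\chi(\Sigma)\le0$, because $b_1(M)\ge2$. So the linear functional $\int_Me\wedge(\cdot)$ on $H^1(M;\mathbb R)$ has a local maximum at $[\omega]$, and therefore vanishes identically.

Thus $M$ is a torus bundle. Since $b_1(M)\ge2$, its monodromy in $SL_2(\mathbb Z)$ has eigenvalue $1$. Hence $M$ is a principal circle bundle over a two-torus.

If this bundle is trivial, there are closed 1-forms $\alpha,\beta$ on $M$ with $\int_M\alpha\wedge\beta\wedge\omega\ne0$.

If it is not, $H^1(M;\mathbb R)$ is pulled back from the base. We can then choose a basis $\xi_1,\xi_2$ of constant 1-forms on the base, a smooth function $\psi$ and a connection form $\theta$ such that

$$\omega=\xi_1+d\psi,\qquad d\theta=k\,\xi_1\wedge\xi_2$$

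for some constant $k$. Put $\alpha=\xi_2$ and $\beta=\theta+k\psi\,\xi_2$. Then $d\beta=k\,\omega\wedge\xi_2$, so both forms are closed along the leaves. Since $\xi_2\wedge\theta$ is closed on $M$,

$$\int_M\alpha\wedge\beta\wedge\omega=\int_M\xi_1\wedge\xi_2\wedge\theta\ne0 .$$

In both cases $\alpha\wedge\beta\in\mathcal Q$ and $\nu(\alpha\wedge\beta)\ne0$, a contradiction. ∎

&nbsp;

**Proof of Lemma 5.** Put $T=\partial V$ and $H=16\pi^2/c(V)^2$.

*Step 1: the ends of the leaves.* Let $\widehat T$ be the cylinder covering $T$ to which the meridian lifts as a closed curve. Give it a conformal coordinate $s+i\theta$ with $\theta\in\mathbb R/2\pi\mathbb Z$, and write $g(t)=v_T\,(ds^2+d\theta^2)$ on it. The Ricci flow on a torus preserves area and converges smoothly to a flat metric [Ha]. Hence

$$v_T\to4/H,\qquad h_T:=R+|d\log v_T-2\,ds|^2\to H\qquad(t\to\infty). \tag{*10}$$

The holonomy of $T$ in $V$ is trivial along the meridian and contracting along a longitude. So the end of each interior leaf is a graph over a half of $\widehat T$, say the half where $s\to+\infty$, and the height of this graph tends to zero. In particular, each interior leaf is conformally $\mathbb C$.

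Fix a compact set $K$ in the interior of $V$ that meets every interior leaf. For $o\in K$, uniformize its leaf $L$ so that $z(o)=0$ and $u(o,0)=1$. All estimates below are uniform in $o\in K$. For every collar $N$ of $T$, the set $L\setminus N$ lies within a uniformly bounded distance of $o$.

We claim that $d\log|z|-ds$ tends to zero, with all derivatives, as we approach $T$ in $L$. Take any sequence of base points in $K$, and points in their leaves tending to $T$. After deck translations, neighborhoods of these points are graphs over domains exhausting $\widehat T$, and their metrics converge smoothly to $g_0$ on $\widehat T$.

The functions $\log|z|$ are harmonic there, have flux $2\pi$ across the meridians, and have bounded gradient by (\*3). So every subsequential limit of $d\log|z|$ is the differential of a harmonic function on $\widehat T$ with bounded gradient and flux $2\pi$. The only such differential is $ds$, which proves the claim.

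Put $v=u|z|^2=|\nabla\log|z||^{-2}$, so that $f=\log v-2\log|z|$. By the claim and the transverse continuity in Lemma 1, for each fixed $t$,

$$v-v_T\to0\quad\text{and}\quad h-h_T\to0\qquad\text{as we approach }T. \tag{*11}$$

*Step 2: a decaying supersolution.* At time zero, $u$ is bounded above and below within any fixed distance of $o$, because $|\nabla f|$ is bounded. Together with (\*11), this gives $u(\cdot,0)\le\Lambda/(1+|z|^2)$ for some constant $\Lambda$.

The function $\bar u=\Lambda/(e^{4t/\Lambda}+|z|^2)$ solves (\*1), and its curvature satisfies $0<\bar R\le4/\Lambda$. The function $Z=\log(u/\bar u)$ is bounded above on finite time intervals and satisfies $\Box Z=\bar R(1-e^{-Z})$. Hence $u\le\bar u$. In particular,

$$u\le\Lambda e^{-4t/\Lambda},\qquad v\le\Lambda .$$

Put $\lambda=2/(C_0\Lambda)$ and $\Theta=u^\lambda e^{C_0\lambda^2t}$. By Lemma 1,

$$\Box\Theta=\lambda^2\big(C_0-|\nabla f|^2\big)\Theta\ge0,\qquad 0<\Theta\le\Lambda^\lambda e^{-2\lambda t/\Lambda}.$$

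*Step 3: two sharp upper bounds.* Let $\varepsilon>0$. By (\*10) and (\*11), there are a time $t_1$ and a collar $N$ such that the functions

$$Z_1=h-H-\varepsilon,\qquad Z_2=\log(Hv/4)-\varepsilon$$

are negative on $L\cap N$ at time $t_1$. On $L\setminus N$, the function $\Theta(\cdot,t_1)$ has a positive lower bound. So for some $C_1$ we have $Z_i\le C_1\Theta$ on $L$ at time $t_1$.

Both $Z_i$ are bounded above. By (\*5), $\Box Z_1\le0$. The function $Z_2$ solves $\Box Z_2=0$ away from $o$ and tends to $-\infty$ at $o$. The maximum principle gives $Z_i\le C_1\Theta$ for all $t\ge t_1$. Since $\Theta\to0$ and $\varepsilon$ is arbitrary,

$$\limsup_{t\to\infty}\,\sup_Lh\le H,\qquad\limsup_{t\to\infty}\,\sup_Lv\le4/H, \tag{*12}$$

uniformly in $o\in K$.

*Step 4: the limit.* Let $\phi_t$ be the inverse of the coordinate $\zeta=u(o,t)^{1/2}z$, and write $\phi_t^*g(t)=|d\zeta|^2/P_t$. Taking Euclidean derivatives in $\zeta$ and using (\*4), we have

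$$P_t(0)=1,\qquad\big|\nabla_0\sqrt{P_t}\big|=\tfrac12|\nabla f|\le\tfrac12\sqrt{C_0},\qquad\Delta_0P_t=h,\qquad P_t=|\zeta|^2/v .$$

So every sequence of times tending to infinity has a subsequence along which $P_t$ converges locally uniformly to some $P$. By (\*12), the function $P-H|\zeta|^2/4$ is nonnegative and superharmonic on $\mathbb C$. It is therefore constant, and its value at the origin is $1$. Hence

$$P_t\to1+H|\zeta|^2/4\qquad(t\to\infty).$$

The convergence is smooth on compact sets, by elliptic regularity for $\Delta_0\log P_t=R/P_t$ and Shi's bounds on the derivatives of $R$. Since $K$ may be chosen to contain any given interior point, this proves statement 2.

In particular, $R(o,t)\to H$. On the interior leaves $R\le h$, and on $T$ we have $R\to0$. Thus (\*12) gives $\max_VR\to H$. ∎

&nbsp;

**Proof of the Main Theorem.** Existence and uniqueness are Lemma 1. Statement 1 follows from Lemmas 4 and 2, and statement 2 is part of Lemma 5. Statement 3 follows from statement 1, the finiteness in Lemma 4, and the limit in Lemma 5. ∎

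&nbsp;
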